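\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{const}[subsection]{Construction}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{questions}[subsection]{Questions}

\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ur}{^{\mathrm{ur}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Jet schemes and congruences at bad primes}
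\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a scheme of finite type over a complete discrete valuation
ring of mixed characteristic with perfect residue field. We show that,
at any integral point, the Greenberg schemes of $X$ have dimension at
least that of the jet schemes of its generic fiber. It follows that at
every prime $p$, the $p$-adic integrability exponent of an ideal at a
rational point becomes equal to the complex log canonical threshold
after an unramified extension. Nothing is assumed about the reduction
modulo $p$. The proof moves jets from Fontaine's ring
$B_{\mathrm{dR}}^+$ to the Witt vectors of the residue field, using the
maximum principle to preserve their dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a homogeneous polynomial with integer coefficients, and let
$p$ be a prime. When $p$ is large with respect to $f$, Denef's
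formula~\cite{Denef} counts the solutions of $f\equiv 0 \bmod p^m$ in
terms of a resolution of singularities. It shows that, once the residue
field is suitably enlarged, their density decays like $p^{-cm}$ raised
to the residue degree, where $c$ is the log canonical threshold of $f$
over the complex numbers.

At the other primes, a resolution in characteristic zero still bounds the
number of solutions from above. It bounds them from below only over a
field where the right exceptional divisor has a point~\cite[\S2]{VZ}.
Such a field might a priori have to be wildly ramified, and then one
learns nothing about congruences over the Witt vectors. So there remains
the question of whether the complex singularities of $f$ force the
expected number of solutions at \emph{every} prime. We will see that they
do, and that this holds for each exponent $m$ separately.

Let $O$ be a complete discrete valuation ring with uniformizer $\pi$,
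fraction field $K$ of characteristic $0$, and perfect residue field $k$
of characteristic $p$. An $O$-scheme $X$ of finite type has three spaces
of jets of length $m$. The jet schemes $J_mX_K$ and $J_mX_k$ of its two
fibers parametrize points with values in $K[t]/t^m$ and $k[t]/t^m$. The
Greenberg scheme $G_mX$ parametrizes points with values in $O/\pi^m$.

For example, let $X$ be the cone
\[
y_1^3+\pi y_2^3+\pi^2y_3^3=0.
\]
Then $J_mX_K$ has dimension $2m$, the dimension of the space of jets in
the smooth locus. That locus has no point over any unramified extension
of $K$. Nevertheless, because the three terms have distinct valuations,
the congruence modulo $\pi^m$ amounts to the vanishing of exactly $m$
digits of $(y_1,y_2,y_3)$, and so $G_mX$ also has dimension $2m$. The
general statement is as follows.

\begin{thm*}
Let $X$ be an $O$-scheme of finite type, and let $x\in X(O)$. Then for
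every $m\geq 1$,
\[
\dim_x J_mX_K\ \leq\ \dim_x G_mX\ \leq\ \dim_x J_mX_k .
\]
\end{thm*}

The dimensions are taken at the constant jets and at the point of
$X(O/\pi^m)$ determined by $x$. The first inequality (\ref{thm-main}) is
the main result. The second (\ref{prop-upper}) is an elementary
degeneration. The answer to the question above is deduced in
section~\ref{sec-thresholds}:

\begin{cor*}
Let $K$ be a finite extension of $\Q_p$, let $x\in K^n$ be a common zero
of non-zero polynomials $f_1,\dots,f_s$ over $K$, and let $c$ be the log
canonical threshold at $x$ of the ideal they generate. Then there is a
finite unramified extension $L/K$ such that $(\max_i|f_i|)^{-\sigma}$ is
integrable near $x$ in $L^n$ if and only if $\sigma<c$. If the $f_i$ are
homogeneous and $x=0$, then $-c$ is the largest real pole of their Igusa
zeta function over $L$.
\end{cor*}

Here is the idea of the proof. The schemes $J_mX_K$ and $J_mX_k$ are the
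fibers of a single $O$-scheme, so their dimensions can be compared by
semicontinuity. To reach $G_mX$ we need a different family. Fontaine's
element $\xi=\pi-[\pi^\flat]$ is a uniformizer of a discrete valuation
ring with residue characteristic zero, and it becomes $\pi$ when
$\pi^\flat$ is sent to $0$. The solutions of a congruence modulo $\xi^m$
do not form a variety, but they can be approximated by varieties in
characteristic $p$, one equation at a time. A component of $J_mX_K$ is
cut out by the correct number of equations only after some function is
inverted. The maximum principle then provides a point, generic enough to
witness the dimension, at which this function is not small.

The comparison of the two outer terms in the theorem belongs to the
circle of ideas in Musta\c{t}\u{a}'s paper~\cite{Mustata}, and
Zhu~\cite{Zhu} used it to compare thresholds in characteristics $0$ and
$p$. For a fixed scheme over the integers and all but finitely many $p$,
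the points over $W(\F_q)/p^m$ and over $\F_q[t]/t^m$ are equal in
number. Aizenbud and Avni~\cite{AA} rely on this to pass between point
counts and singularities. I know of no earlier form of the first
inequality that is valid at the excluded primes. The corollary is what
one would predict from the conjecture that rationally connected varieties
over $\Q_p\ur$ have points (see~\cite{DK} for large $p$), since
thresholds are computed by divisors of Fano type. That conjecture is not
used here. The theorem itself involves arbitrary divisors, which need not
have unramified points.

Several of the tools are borrowed. Letting $B^+_{\mathrm{dR}}$ degenerate
to the Witt vectors is the device behind the mixed-characteristic affine
Grassmannian of Scholze and Weinstein~\cite[Lecture 20]{SW}. The
approximation of a single equation is Scholze's, who applied it to
complete intersections~\cite[6.5, 8.7]{Scholze}; we use the division
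algorithm of Kedlaya and Liu~\cite[\S3.3]{KL}. The count of equations
in~\ref{lem-count} is a form of the relation between codimension and
discrepancy found by Ein, Lazarsfeld and Musta\c{t}\u{a}~\cite{ELM}.

\section*{Conventions}

The symbols $O,K,\pi,k,p$ keep the meaning they had in the introduction,
and $\ord$ is the valuation with $\ord\pi=1$. Absolute values are
non-archimedean and real-valued. The valuation ring of a valued field $E$
is $O_E$.

For a perfect $k$-algebra $S$, we write $W(S)$ for the $\pi$-adically
complete flat $O$-algebra with $W(S)/\pi=S$. It is obtained from the
usual Witt vectors of $S$ by extending scalars from those of $k$ to $O$.
Each of its elements has a unique expansion $\sum_{j\geq0}[s_j]\pi^j$,
where $[\,\cdot\,]$ is the multiplicative lift. The $s_j$ are its
\emph{digits}, and they are functorial in $S$. If $S$ is a domain, so is
$W(S)$.

Jets are indexed by their length, so that $J_1X=X$. Only the underlying
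space of the Greenberg scheme~\cite{Greenberg1} will matter. If
$X\subseteq\A^n_O$ is defined by polynomials $f_l$, this is the closed
subset of $\A^{nm}_k$, with coordinates $Y_{ij}$, on which the first $m$
digits of all the elements
\[
f_l\Bigl(\sum_{j<m}[Y_{1j}]\pi^j,\dots,\sum_{j<m}[Y_{nj}]\pi^j\Bigr)
\in W\bigl(k[Y_{ij}^{1/p^\infty}]\bigr)
\]
vanish. We write $\dim_x$ for the largest dimension of an irreducible
component through $x$.

\section{Witt vectors on a polydisc}
\label{sec-disc}

In this section we show that a congruence modulo $\xi$ costs at most one
dimension after reduction, even when the zero set of another function is
thrown away (\ref{thm-sections}). The field $k$ is assumed algebraically
closed.

\subsection{}
\label{sb-untilt}
Let $C$ be a completed algebraic closure of $K$ and $F$ its tilt. Thus
$F$ is a complete algebraically closed valued field of characteristic
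$p$, and $O_F$ contains its residue field $k$. Let $a\in O_F$ be given by
a compatible system of $p$-power roots of $\pi$, and put
\[
r=|a|<1,\qquad \xi=\pi-[a]\in W(O_F).
\]
We need two standard facts \cite{Fontaine}, \cite[\S1.4]{Kedlaya}.
\begin{enumerate}
\item If $E$ is a complete algebraically closed valued extension of $F$,
then $W(O_E)/\xi$ is the valuation ring of a complete valued field. Its
absolute value can be normalized so that the class of $[v]$ has absolute
value $|v|$ for all $v\in O_E$.
\item $W(O_F)/\xi=O_C$ as $O$-algebras.
\end{enumerate}
(The references use the usual Witt ring. Its quotient by $P([a])$, where
$P$ is the Eisenstein polynomial of $\pi$, is our $W(O_E)/\xi$.) In
particular, the $\xi$-adic completion $B$ of $W(O_F)[1/\pi]$ is a
complete discrete valuation ring with uniformizer $\xi$ and residue field
$C$. This is Fontaine's $B^+_{\mathrm{dR}}$.

\subsection{}
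Fix $N\geq0$. Let $\D$ be the Berkovich closed unit polydisc over $F$
with coordinates $Y_1,\dots,Y_N$. It is a compact Hausdorff space. Put
\[
S=O_F[Y_1^{1/p^\infty},\dots,Y_N^{1/p^\infty}].
\]
For each $z\in\D$, choose a completed algebraic closure of the completed
residue field at $z$. Let $V_z$ be its valuation ring and $\kappa_z$ its
residue field. At the origin we take $V_0=O_F$. There are evaluation maps
$S\to V_z$ and $W(S)\to W(V_z)$, and for each $g\in S$ the function
$z\mapsto|g(z)|$ is continuous. The residues of the $Y_i$ in $\kappa_z$
define a point $\red(z)$ of $\A^N_k$.

For $u\in W(V_z)$, let $|u|_z$ denote the absolute value of the class of
$u$ modulo $\xi$. Note that $|\pi|_z=|[a]|_z=r$. Note also that, for
$v\in V_z$, the element $u$ is divisible by $[v]$ exactly when all its
digits have absolute value at most $|v|$.

\begin{lemma}
\label{lem-division}
Let $u\in W(S)$ and $l\geq0$. Then there is an element $u_l\in W(S)$,
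congruent to $u$ modulo $\xi$, whose zeroth digit $g_l$ has the following
property. For all $z\in\D$, the element $u_l(z)$ is divisible by
$[g_l(z)]$ if $|g_l(z)|\geq r^l$, and by $[a]^l$ if $|g_l(z)|\leq r^l$.
Moreover,
\[
\max(|u(z)|_z,r^l)=\max(|g_l(z)|,r^l).
\]
\end{lemma}

\begin{proof}
Take $u_0=u$. Given $u_l=[g_l]+\pi w_l$, put
\[
u_{l+1}=u_l-\xi w_l=[g_l]+[a]w_l.
\]
Fix $z$ and drop it from the notation. Let $b$ be one of $g_l$ and $a^l$
with the larger absolute value. By induction $[b]$ divides $u_l$, and
hence $w_l$. If $|g_l|>r^{l+1}$, then $|ab|<|g_l|$. In this case
$|g_{l+1}|=|g_l|$, and $[g_{l+1}]$ divides $u_{l+1}$. If
$|g_l|\leq r^{l+1}$, then $|b|=r^l$, and $[a]^{l+1}$ divides both terms
of $u_{l+1}$; in particular $|g_{l+1}|\leq r^{l+1}$. This proves the
divisibility.

If $|g_l|\geq r^l$, then $u_l\in[g_l](1+\pi W(V_z))$, and so
$|u|_z=|g_l|$. Otherwise both $|u|_z$ and $|g_l|$ are at most $r^l$.
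\end{proof}

\subsection{}
For a closed subset $Z$ of $\D$, let $\cW(Z)$ be the set of families
$u=(u_z)\in\prod_{z\in Z}W(V_z)$ with the following property: for every
$l$, there is an element $v\in W(S)$ such that
\[
u_z\equiv v(z) \bmod [a]^l\qquad\text{for all } z\in Z.
\]
This is a $W(S)$-algebra, and there are restriction maps to smaller
closed subsets. We abbreviate $|u_z|_z$ to $|u|_z$.

\begin{lemma}
\label{lem-ring}
Let $u\in\cW(Z)$.
\begin{enumerate}
\item For every $l$, there is an element $g\in S$ such that
$\max(|u|_z,r^l)=\max(|g(z)|,r^l)$ for all $z\in Z$. In particular,
$z\mapsto|u|_z$ is continuous.
\item If $|u|_z=0$ for all $z\in Z$, then $u\in\xi\,\cW(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v\in W(S)$ congruent to $u$ modulo $[a]^l$ on $Z$.
Apply~\ref{lem-division} to $v$, obtaining $v_l=v-\xi w$ with zeroth
digit $g$. This proves (1).

In the situation of (2), write $u_z=\xi q_z$. We have $|g(z)|\leq r^l$ on
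$Z$, so $[a]^l$ divides $v_l(z)$. Therefore $\xi(q_z-w(z))=[a]^le_z$ for
some $e_z\in W(V_z)$. The ideal generated by $\xi$ is prime and does not
contain $[a]$, so $\xi$ divides $e_z$. Cancelling $\xi$ gives
$q_z\equiv w(z)\bmod[a]^l$ for all $z\in Z$. As $l$ was arbitrary,
$(q_z)$ lies in $\cW(Z)$.
\end{proof}

\subsection{}
We define the \emph{$c$-fold sections} of $\D$ by induction. The only
$0$-fold section is $\D$. A $(c+1)$-fold section is a set of the form
\[
\{z\in Z : |u|_z=0\},
\]
where $Z$ is a $c$-fold section and $u\in\cW(Z)$ satisfies $|u|_0=0$.
Every section is closed and contains the origin.

\begin{thm}
\label{thm-sections}
Let $Z$ be a $c$-fold section, and let $H\in\cW(Z)$ satisfy
$|H|_0\neq0$. Let $G$ be a closed subset of $\A^N_k$ that contains
$\red(z)$ for all $z\in Z$ with $|H|_z\neq0$. Then $\dim_0G\geq N-c$.
\end{thm}

The proof requires two more lemmas.

\begin{lemma}
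\label{lem-approx}
Let $Z$ be a $c$-fold section and $U\subseteq\D$ an open set containing
it. Then there are polynomials $g_1,\dots,g_c\in O_F[Y_1,\dots,Y_N]$
that vanish at the origin and whose common zeros in $\D$ all lie in $U$.
\end{lemma}

\begin{proof}
Since we may raise them to $p$-th powers, it is enough to find the $g_i$
in $S$. There is nothing to prove when $c=0$. Otherwise, let $Z$ be
defined in the $(c-1)$-fold section $Z'$ by $u$. The continuous function
$|u|_z$ has no zero on the compact set $Z'\smallsetminus U$, so it is
greater than $r^l$ there for some $l$. Take $g$ as in~\ref{lem-ring}(1).
Then $|g(0)|\leq r^l$, and the open set
\[
U'=U\cup\{z: |g(z)|>r^l\}
\]
contains $Z'$. Choose $g_1,\dots,g_{c-1}$ for $Z'$ and $U'$, and put
$g_c=g-g(0)$. A common zero $z$ of the $g_i$ lies in $U'$ and satisfies
$|g(z)|\leq r^l$. So it lies in $U$.
\end{proof}

\begin{lemma}
\label{lem-max}
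Let $g_1,\dots,g_c,h\in F[Y_1,\dots,Y_N]$, with $g_i(0)=0$ for all $i$,
and let $b\in O_F$ be non-zero. Then the $g_i$ have a common zero
$z\in\D$ such that $|h(z)|\geq|h(0)|$, the elements $Y_i/b$ lie in $V_z$,
and their residues generate a field of transcendence degree at least
$N-c$ over $k$.
\end{lemma}

\begin{proof}
In the Tate algebra $F\langle Y_1/b,\dots,Y_N/b\rangle$, choose a prime
that is minimal over $(g_1,\dots,g_c)$ and contained in the ideal of the
origin. The quotient $R$ is an affinoid domain whose dimension $e$ is at
least $N-c$, by Krull's theorem. By Noether normalization, $R$ is finite
over a Tate subalgebra $T$ in $e$ variables. The supremum norm of $h$ on
$R$ is the spectral value of its minimal polynomial over
$T$~\cite[\S6.2.2]{BGR}. It is therefore attained by one of the absolute
values on the fraction field of $R$ that extend the Gauss norm of $T$.
Let $z\in\D$ be the corresponding point. Then $|h(z)|\geq|h(0)|$.

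The reduction $\widetilde R$ maps to $\kappa_z$, and the image contains
the polynomial ring $\widetilde T$. On the other hand, $\widetilde R$ is
integral over $k[Y_1/b,\dots,Y_N/b]$ by~\cite[\S6.3.5]{BGR}. So the
residues of the $Y_i/b$ have transcendence degree at least $e$.
\end{proof}

\begin{proof}[Proof of~\ref{thm-sections}]
Apply~\ref{lem-ring}(1) to $H$ with $r^l<|H|_0$, and raise the result to
a power of $p$. We obtain a polynomial $h$ such that $|H|_z\neq0$ on the
compact set
\[
Z_h=\{z\in Z: |h(z)|\geq|h(0)|\}.
\]
The set $G$ contains $0=\red(0)$, and we may assume it is not all of
$\A^N_k$. Choose non-zero polynomials $P_1,\dots,P_s$ over $k$ that
vanish on $G$ and whose lowest-degree forms $P_i^*$ define the tangent
cone of $G$ at $0$. Let $d_i$ be the degree of $P_i^*$. We regard the
$P_i$ as polynomials over $O_F$.

For $z\in Z_h$, we have $\red(z)\in G$, and so $|P_i(z)|<1$. By
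compactness, there is a number $\delta<1$ such that the open set
\[
U=\{z: |h(z)|<|h(0)|\}\cup\{z: \max_i|P_i(z)|<\delta\}
\]
contains $Z$. Choose $g_1,\dots,g_c$ for $U$ by~\ref{lem-approx}. Choose
$b\in F$ with $|b|<1$ and $|b|^{d_i}>\delta$ for all $i$, and let $z$ be
the point given by~\ref{lem-max}.

Then $z$ lies in $U$ and $|h(z)|\geq|h(0)|$. Hence
$|P_i(z)|<\delta<|b|^{d_i}$. But
\[
b^{-d_i}P_i(Y)\equiv P_i^*(Y/b) \bmod bV_z.
\]
So the residues of the $Y_j/b$ form a point of the tangent cone of $G$.
This point has transcendence degree at least $N-c$, and the tangent cone
has dimension $\dim_0G$.
\end{proof}

\section{Specialization}
\label{sec-spec}

We now prove the theorem in the introduction. It is no harder to let the
equations depend on $t$ and to impose a different order of vanishing on
each of them.

\subsection{}
Let $f_1,\dots,f_s\in O[t,y]$, where $y=(y_1,\dots,y_n)$, and let
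$m_1,\dots,m_s$ be integers between $0$ and $m$. Let $J\subseteq\A_K^{nm}$
be the closed set of jets $y(t)$ of length $m$ such that
\[
f_i(t,y(t))\equiv0\bmod t^{m_i}\qquad(1\leq i\leq s).
\]
Let $G\subseteq\A_k^{nm}$ be the closed set of digits of the vectors $y$
modulo $\pi^m$ such that
\[
f_i(\pi,y)\equiv0\bmod\pi^{m_i}\qquad(1\leq i\leq s).
\]

\begin{thm}
\label{thm-main}
If $x(t)\in O[t]^n$ defines a point of $J$, then
$\dim_{x(\pi)}G\geq\dim_{x(t)}J$.
\end{thm}

Since an $O$-point lies in an affine open subscheme, this contains the
first inequality of the introduction.

To prove it, we may extend $O$ to $W(\bar k)$ and translate by $x(t)$. So
assume $k$ is algebraically closed and $x=0$. Fix an irreducible
component $V$ of $J$ through $0$, and let $c$ be its codimension in
$\A^{nm}_K$. We must show $\dim_0G\geq nm-c$.

The equations of $V$ involve the individual coefficients of a jet, and
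these have no canonical meaning for a point with values in $B/\xi^m$. We
therefore begin by replacing them with at most $c$ conditions that use
only ring operations and division by $t$.

\begin{const}
\label{const-dil}
\emph{Dilatations along the generic arc} (compare~\cite[\S3.2]{BLR}).

Let $L$ be the field obtained from $K(V)$ by adjoining independent
variables $y_{ij}$ for $1\leq i\leq n$ and $j\geq m$. Using them as the
higher coefficients, prolong the generic point of $V$ to an arc
$\gamma\in L[[t]]^n$. Put $A_0=K[t,y]$, and let
$\varphi:A_0\to L[[t]]$ be evaluation at $\gamma$. We construct smooth
$K[t]$-algebras
\[
A_0\to A_1\to\cdots\to A_m
\]
of relative dimension $n$, to each of which $\varphi$ extends.

Given $A_j$, let $\p_j=\varphi^{-1}(tL[[t]])$. As $K$ has characteristic
zero, $A_j/\p_j$ is generically smooth over $K$. So there are elements
$h_j\in A_j\smallsetminus\p_j$ and $e_{j1},\dots,e_{jn}\in A_j[1/h_j]$,
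and an integer $c_j\geq 0$, such that $A_j[1/h_j]$ is \'etale over the
polynomial ring $K[t,e_{j1},\dots,e_{jn}]$ and
\[
\p_jA_j[1/h_j]=(t,e_{j1},\dots,e_{jc_j}).
\]
Put
\[
A_{j+1}=A_j[1/h_j][T_1,\dots,T_{c_j}]/(tT_i-e_{ji})_{i\leq c_j}.
\]
This is \'etale over $K[t,T_1,\dots,T_{c_j},e_{j,c_j+1},\dots,e_{jn}]$.
The map $\varphi$ extends because $\varphi(h_j)$ is a unit and $t$
divides $\varphi(e_{ji})$ for $i\leq c_j$.
\end{const}

\begin{lemma}
\label{lem-count}
We have $f_i\in t^{m_i}A_m$ for all $i$, and $c_0+\cdots+c_{m-1}\leq c$.
\end{lemma}

\begin{proof}
Suppose $f_i=t^jf'$ with $f'\in A_j$ and $j<m_i$. Since $t^{m_i}$ divides
$\varphi(f_i)$, the element $f'$ lies in $\p_j$, and so it is divisible
by $t$ in $A_{j+1}$. The first assertion follows by induction.

Let $\Lambda_j=\Der_{K[t]}(A_j,L[[t]])$, a free $L[[t]]$-module of rank
$n$. In the \'etale coordinates above, the restriction map
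$\Lambda_{j+1}\to\Lambda_j$ multiplies $c_j$ coordinates by $t$ and fixes
the others. Thus $\Lambda_m$ is an $L$-subspace of codimension
$\sum c_j$ in $\Lambda_0=L[[t]]^n$.

Let a $K$-derivation $D$ of $L$ act on $L[[t]]$ through the coefficients.
Then $D\circ\varphi$ belongs to $\Lambda_m$, and its image in $\Lambda_0$
is $D\gamma$. As $D$ varies, the coefficients of $D\gamma$ in degrees
$\geq m$ are arbitrary, and those in degrees $<m$ run through the tangent
space of $V$ at its generic point. So the vectors $D\gamma$ form a
subspace of codimension $c$, and $\Lambda_m$ contains it.
\end{proof}

The next lemma is the only place where we use that $V$ passes through an
integral point.

\begin{lemma}
\label{lem-base}
There is a vector $y^0\in\pi^mW(O_F)^n$ such that the $K$-algebra map
$A_0\to B$ given by $t\mapsto\xi$ and $y\mapsto y^0$ extends to a map
$\psi:A_m\to B$.
\end{lemma}

\begin{proof}
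Let $R$ be a $K[t]$-algebra in which $t$ is not a zero-divisor, and let
$l\geq1$. Suppose a $K[t]$-algebra map $A_j\to R/t^l$ sends $h_j$ to a
unit and $e_{j1},\dots,e_{jc_j}$ to multiples of $t$. Then division by
$t$ defines a map $A_{j+1}\to R/t^{l-1}$. Call a map $A_0\to R/t^m$
\emph{admissible} if this step can be carried out $m$ times in
succession. Admissibility is preserved by maps $R\to R'$ of such
algebras. If $R$ is a discrete valuation ring with uniformizer $t$, then
a map $A_0\to R$ extends to $A_m$ if and only if its reduction modulo
$t^m$ is admissible.

The generic jet $A_0\to K(V)[t]/t^m$ is admissible, since it becomes so
over $L$. Only finitely many elements of $K(V)$ are inverted in the
process. Hence there is a dense open subset $V^\circ$ of $V$ all of whose
points are admissible.

There is a finite extension $K'/K$ such that $V^\circ(K')$ contains
points arbitrarily close to $0$. This is clear if $V$ is a point.
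Otherwise, take an integral curve in $V$ that passes through $0$ and
meets $V^\circ$, let $K'$ be the residue field of a point over $0$ on its
normalization, and apply the implicit function theorem at that point.

By Hensel's lemma, $K'$ embeds in $B$ over $K$. Now
$B/\xi^m=(W(O_F)/\xi^m)[1/\pi]$, and $O_{K'}$ is a finitely generated
$O$-module. So for some $e$, the image of $\pi^eO_{K'}$ in $B/\xi^m$ is
contained in that of $W(O_F)$. Choose a jet $y(t)\in V^\circ(K')$ with
coefficients in $\pi^{e+m}O_{K'}$. Then $y(\xi)\in(B/\xi^m)^n$ is
admissible and is represented by a vector $y^0\in\pi^mW(O_F)^n$.
\end{proof}

\begin{proof}[Proof of~\ref{thm-main}]
We use section~\ref{sec-disc} with the $N=nm$ coordinates $Y_{ij}$, where
$1\leq i\leq n$ and $0\leq j<m$. Define $\mathbf{y}\in W(S)^n$ by
\[
\mathbf{y}_i=y_i^0+\sum_{j<m}[Y_{ij}]\pi^j.
\]
For $j=0,\dots,m$, we will construct a $(c_0+\dots+c_{j-1})$-fold section
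$Z_j$, an element $H_j\in\cW(Z_j)$ with $|H_j|_0\neq0$, and an
$O$-algebra map
\[
\rho_j:A_j\to\cW(Z_j)[1/H_j]
\]
such that $\rho_j(t)=\xi$ and $\rho_j(y)=\mathbf{y}$. Observe that for
any such data, evaluation at the origin defines a map
$\cW(Z_j)[1/H_j]\to B$. Its composite with $\rho_j$ agrees with $\psi$ on
$A_0$, and hence on $A_j$, because $\xi$ is not a zero-divisor in $B$.

Start with $Z_0=\D$ and $H_0=\pi$. Given the data for $j<m$, write
$\rho_j(h_j)$ as an element $u\in\cW(Z_j)$ divided by a power of $H_j$.
Since $\psi(h_j)$ is a unit, $|u|_0\neq0$. Put $H_{j+1}=uH_j$. After
inverting it, we can extend $\rho_j$ to $A_j[1/h_j]$ and write
\[
\rho_j(e_{ji})=u_i/H_{j+1}^{\,l},\qquad u_i\in\cW(Z_j),\quad
1\leq i\leq c_j.
\]
Since $\psi(e_{ji})\in\xi B$, we have $|u_i|_0=0$. Therefore
\[
Z_{j+1}=\{z\in Z_j: |u_1|_z=\cdots=|u_{c_j}|_z=0\}
\]
is a $(c_0+\dots+c_j)$-fold section. By~\ref{lem-ring}(2), there are
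elements $q_i\in\cW(Z_{j+1})$ with $u_i=\xi q_i$. Define $\rho_{j+1}$ by
$T_i\mapsto q_i/H_{j+1}^{\,l}$. This completes the construction.

Put $Z=Z_m$ and $H=H_m$. By~\ref{lem-count}, there is an integer $l$ such
that
\[
H^lf_i(\xi,\mathbf{y})\in\xi^{m_i}\cW(Z)\qquad\text{for all } i.
\]
Let $z$ be a point of $Z$ with $|H|_z\neq0$. In the domain $W(V_z)$, the
prime element $\xi$ does not divide $H_z$. So $\xi^{m_i}$ divides
$f_i(\xi,\mathbf{y}(z))$. Now apply the map $W(V_z)\to W(\kappa_z)$. It
sends $\xi$ to $\pi$ and $y^0$ to a multiple of $\pi^m$. It follows that
$\red(z)\in G$. By~\ref{thm-sections} and~\ref{lem-count},
\[
\dim_0G\ \geq\ nm-\sum_jc_j\ \geq\ nm-c.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop-upper}
If $X$ is an $O$-scheme of finite type and $x\in X(O)$, then
$\dim_xG_mX\leq\dim_xJ_mX_k$.
\end{prop}

\begin{proof}
We may assume $X\subseteq\A^n_O$. Grade $k[Y_{ij}^{1/p^\infty}]$ by
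giving $Y_{ij}$ degree $j$. Consider the Witt vectors
$\sum[s_j]\pi^j$ in which $s_j$ has degree at most $j$, and send such a
vector to $\sum s_j't^j$, where $s_j'$ is the part of $s_j$ of degree
exactly $j$. The digits of $[s]+[s']$ are homogeneous of degree one in
$(s,s')$. So a carry produced in position $j$ has degree at most $j$, and
it does not affect the top-degree part of any later digit. Our vectors
therefore form an $O$-subalgebra, and the map is a ring homomorphism that
restricts to reduction on $O$. Thus, for $f\in O[y]$, the $j$-th digit of
$f(\sum[Y_{ij}]\pi^j)$ has degree at most $j$, and its part of degree $j$
is the coefficient of $t^j$ in $\bar f(\sum Y_{ij}t^j)$.

Once the $Y_{i0}$ are fixed, the remaining variables have positive
degree, and passing to top-degree forms preserves dimension. So over each
geometric point of $X_k$, the fiber of $J_mX_k$ has dimension at least
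that of the fiber of $G_mX$.

Let $G'$ be a component of $G_mX$ through $x$. Applying this over the
generic point of the image of $G'$ in $X_k$, we find a component $J'$ of
$J_mX_k$ with $\dim J'\geq\dim G'$ whose image contains that point. Since
$J'$ is stable under $t\mapsto\lambda t$, it contains the constant jets
over the closure of its image. In particular, it passes through $x$.
\end{proof}

\begin{rmk}
Both inequalities can be strict. For $X=\{y(y-\pi^e)=0\}$ with $e\geq1$
and $m\geq2e+2$, the three dimensions at $0$ are $0$, $e$, and
$\lfloor m/2\rfloor$. The point $x$ cannot be replaced by a point over a
ramified extension: if $X=\{y^2=\pi\}$, then $G_mX$ is empty for
$m\geq2$.

It is also essential that $K$ have characteristic zero. Over $k[[\pi]]$,
let $X$ be defined by $\sum_{i=0}^{p-1}\pi^iy_i^p$. Then $G_mX$ has
codimension $m$. But over $\bar K$ this form is the $p$-th power of a
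linear form, so $J_mX_K$ has codimension only $\lceil m/p\rceil$.
\end{rmk}

\section{Thresholds}
\label{sec-thresholds}

\subsection{}
\label{sb-lct}
Let $f_1,\dots,f_s\in K[y_1,\dots,y_n]$ be non-zero polynomials that
vanish at the origin, and let $X_K$ be the scheme they define. Choose a
log resolution $\mu:Y\to\A^n_K$ of their ideal. Write $\sum N_iE_i$ for
the inverse image of $X_K$ and $\sum(\nu_i-1)E_i$ for the relative
canonical divisor, where the $E_i$ are smooth and have normal crossings.
The \emph{log canonical threshold} at the origin is
\[
c=\min\{\nu_i/N_i : E_i\cap\mu^{-1}(0)\neq\emptyset\}.
\]
It is unchanged by extension of $K$. We will use the following part of
Musta\c{t}\u{a}'s theorem \cite[\S3]{Mustata}, \cite{ELM}:
\begin{equation}
\label{eq-mustata}
\dim_0J_mX_K=(n-c)m\qquad\text{for all sufficiently divisible } m.
\end{equation}

When $K$ is finite over $\Q_p$ and $L$ is finite over $K$, normalize the
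absolute value of $L$ so that a uniformizer has value $q^{-1}$, where $q$
is the size of the residue field, and put $|f|=\max_i|f_i|$. The change
of variables formula shows~\cite[\S2]{VZ} that $|f|^{-\sigma}$ is
integrable near $0\in L^n$ exactly when $\sigma$ is less than
\[
c_L=\min\{\nu_i/N_i : E_i\cap\mu^{-1}(0)\text{ has an $L$-point}\}.
\]
Clearly $c_L\geq c$, and $c_L$ can only decrease when $L$ grows.

\begin{thm}
\label{thm-lct}
If $K$ is finite over $\Q_p$, there is a finite unramified extension
$L/K$ such that $c_L=c$.
\end{thm}

\begin{proof}
Let $I$ be the set of indices with $\nu_i/N_i\leq c$. Let $K\ur$ be the
maximal unramified extension of $K$ and $O\ur$ its ring of integers.
Suppose the theorem is false. Then for $i\in I$, the scheme
$E_i\cap\mu^{-1}(0)$ has no $K\ur$-point. We will bound the number of
solutions of the congruences uniformly in $L$.

Cover $Y$ by finitely many affine open sets $U$, each with an \'etale map
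$z:U\to\A^n_K$ such that every $E_i$ meeting $U$ is defined by one of the
coordinates, which we call $z_i$. Because $\mu$ is proper, the set of
$K\ur$-points of $Y$ above $(O\ur)^n$ is bounded~\cite[\S1.1]{BLR}. So
there are affine $O$-models $\cU$ of finite type of the sets $U$ whose
$O\ur$-points cover it. Every regular function on $U$ is bounded on
$\cU(O\ur)$.

By Greenberg's theorem~\cite{Greenberg2}, a polynomial system with no
solution in $O\ur$ has none modulo some power of $\pi$. Hence there is an
integer $e\geq0$ such that, for all $i\in I$, we have $\ord z_i<e$ at
every point of $\cU(O\ur)$ lying above $(\pi^eO\ur)^n$. Rescale the
coordinates $y$ so that this ball becomes the unit ball, and multiply the
$f_l$ by a power of $\pi$ so that they lie in $O[y]$. Let $X$ be the
$O$-scheme they define.

Choose $c'>c$ such that $c'<\nu_i/N_i$ for all $i\notin I$. Let $L/K$ be
finite and unramified. On $U$, the monomial $\prod z_i^{N_i}$ is a linear
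combination of the $f_l$ with regular coefficients, and $\mu^*dy$ is a
unit times $\prod z_i^{\nu_i-1}dz$. So on the part of $\cU(O_L)$ above
$O_L^n$, we have $|z|\leq q^b$ and
\[
|f|^{-c'}\,|\mu^*dy|\ \leq\ q^b\prod_{i\notin I}|z_i|^{\nu_i-1-c'N_i}\,|dz|,
\]
where $b$ is an integer independent of $L$. The exponents on the right
are greater than $-1$, the fibers of $z$ have bounded size, and
\[
\int_{|w|\leq q^b}|w|^{\varepsilon-1}\,|dw|\ \leq\
\frac{q^{b\varepsilon}}{1-2^{-\varepsilon}}\qquad(\varepsilon>0).
\]
It follows that $\int_{O_L^n}|f|^{-c'}|dy|\leq q^{b'}$, with $b'$
independent of $L$. Consequently,
\[
\#X(O_L/\pi^m)\leq q^{(n-c')m+b'}
\]
for all $m$ and all finite unramified $L$. The left-hand side is the
number of $\F_q$-points of $G_mX$. By the Lang--Weil
estimate~\cite{LW}, we get $\dim G_mX\leq(n-c')m+b'$. For large and
sufficiently divisible $m$, this contradicts~\ref{thm-main}
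and~(\ref{eq-mustata}).
\end{proof}

\subsection{}
This proves the first assertion of the corollary in the introduction. If
the $f_i$ are homogeneous, their threshold is smallest at the origin. So
Igusa's integral $\int_{O_L^n}|f|^s|dy|$ converges for real $s$ exactly
when $s>-c$. It is a power series in $q^{-s}$ with non-negative
coefficients, and it is a rational function~\cite{Igusa,VZ}. Its largest
real pole is therefore $-c$, which is the second assertion.

There is a similar consequence for exponential sums. Cluckers,
Musta\c{t}\u{a} and Nguyen~\cite{CMN} proved that the threshold is the
best uniform exponent of decay for non-rational singularities as the
residue characteristic tends to infinity. When $c<1$, no single prime
admits a better one:

\begin{cor}
Suppose there is one polynomial $f$ and that $c<1$. Let $L$ be as
in~\ref{thm-lct}, let $\chi$ be an additive character of $L$ with
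conductor $O_L$, and let $\Omega$ be a compact open neighborhood of $0$
in $L^n$. If
\[
\int_\Omega\chi(\lambda f(y))\,|dy|=O(|\lambda|^{-\sigma})
\qquad\text{as }|\lambda|\to\infty,
\]
then $\sigma\leq c$.
\end{cor}

\begin{proof}
If not, we may assume $c<\sigma<1$. The volume of the subset of $\Omega$
where $\ord f\geq m$ is the average of the integral over
$|\lambda|\leq q^m$, and so it is $O(q^{-\sigma m})$. This gives
$c_L\geq\sigma$, a contradiction.
\end{proof}

Finally, for forms of degree $d$ one always has $c\leq n/d$, and strict
inequality produces a zero. Since $c\leq s$, the following statement
includes Lang's theorem~\cite{Lang} on $s$ forms in more than $sd$
variables.

\begin{cor}
Suppose $k$ is algebraically closed and $f_1,\dots,f_s$ are forms of
degree $d$. If $c<n/d$, then they have a non-trivial common zero in
$K^n$.
\end{cor}

\begin{proof}
Scale the forms into $O[y]$, and let $X$ be the scheme they define. If
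there is no such zero, Greenberg's theorem gives a constant $b$ such that
$\min_i\ord f_i(y)\leq d\min_j\ord y_j+b$ for all $y\in O^n$. So every
$k$-point of $G_mX$ is represented by a vector whose coordinates have
order at least $(m-b)/d$. Hence $\dim G_mX\leq nm-n(m-b)/d$.
By~\ref{thm-main} and~(\ref{eq-mustata}), this forces $c\geq n/d$.
\end{proof}

\begin{rmk}
One cannot always take $L=K$ in~\ref{thm-lct}. An anisotropic ternary
quadratic form has $c=1$ and $c_K=3/2$. Nor does the theorem extend to
the order of the pole. The norm form of a totally ramified extension of
degree $n$ is geometrically a product of $n$ independent linear forms.
Yet over every unramified $L$, its zeta function is
$(1-q^{-1})/(1-q^{-1-s})$, whose pole at $-1$ is simple.
\end{rmk}

\begin{questions}
The proof of~\ref{thm-lct} gives no control over the degree of $L$. Can
it be bounded in terms of $n$ and $c$ alone? For a hypersurface with
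rational singularities, the threshold is $1$, and exponential sums are
governed by later poles. Is there a geometric invariant that bounds their
rate of decay over the unramified extensions of $\Q_p$ for every $p$?
\end{questions}

\end{document}
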